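\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\title[The Jimbo--Miwa equation characterises Jacobians]{Singularity Analysis and Theta-Function Solutions for the Jimbo--Miwa Equation:\\ a Characterisation of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jimbo--Miwa equation is known to be integrable only conditionally, that is, when the Kadomtsev--Petviashvili (KP) equation is imposed with it. We prove that for theta-function solutions this condition is automatic. If the theta function of an indecomposable principally polarised abelian variety solves the Jimbo--Miwa equation with three linearly independent spatial wave vectors, then it also solves a KP or KdV equation. Hence the Jimbo--Miwa equation alone characterises Jacobians in every dimension $g\geq3$. This is the analogue of Novikov's conjecture for the second equation of the KP hierarchy. The proof starts from the obstruction to the Painlev\'e test, which is a functional determinant. The same computation shows that two extended forms of the equation, which have been reported to pass the test, fail it.
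\end{abstract}

\maketitle

\section{Introduction}

The Jimbo--Miwa equation \cite{JM} is the second member of the KP hierarchy, regarded as a partial differential equation in $1+3$ variables,
\begin{equation}
u_{xxxy}+3u_yu_{xx}+3u_xu_{xy}+2u_{ty}-3u_{xz}=0. \label{jm}
\end{equation}
Wazwaz \cite{Waz} introduced the two extended forms
\begin{align}
u_{xxxy}+3u_yu_{xx}+3u_xu_{xy}+2u_{ty}-3(u_{xz}+u_{yz}+u_{zz})&=0, \label{e1}\\
u_{xxxy}+3u_yu_{xx}+3u_xu_{xy}+2(u_{tx}+u_{ty}+u_{tz})-3u_{xz}&=0. \label{e2}
\end{align}
Halder et al \cite{HPSL} studied the similarity reductions of these equations and stated as their theorem that all three pass the Painlev\'e test and are integrable. That statement is incorrect. Dorizzi et al \cite{DGRW} had already shown that \eqref{jm} fails the test, and that the obstruction disappears for solutions which also satisfy the KP equation. They called this conditional integrability. We prove the converse for theta-function solutions: the KP equation is a consequence of \eqref{jm}.

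Let $X=\C^g/\Lambda$ be an indecomposable principally polarised abelian variety with theta function $\theta$ and theta divisor $\Theta$. Indecomposable means that $\Theta$ is irreducible. Given $U,V,Z,W\in\C^g$, we write $\partial_x,\partial_y,\partial_z,\partial_t$ for the derivatives along these vectors, and we put $w=2\log\theta$. The function $u=w_x(\zeta+xU+yV+zZ+tW)$ solves \eqref{jm} for all $\zeta$ exactly when
\begin{equation}
(D_x^3D_y+2D_yD_t-3D_xD_z+c)\,\theta\cdot\theta=0 \label{bil}
\end{equation}
for a constant $c$, where the $D$'s are Hirota's operators. We show that, if $U,V,Z$ are linearly independent, then \eqref{bil} implies
\begin{equation}
(D_x^4-4D_xD_t+\alpha D_y^2+\beta D_x^2+\delta)\,\theta\cdot\theta=0 \label{kp}
\end{equation}
for some constants $\alpha,\beta,\delta$. It follows that, for $g\geq3$, such a solution of \eqref{bil} exists if and only if $X$ is the Jacobian of a smooth curve.

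The closest results concern the KP equation \eqref{kp} itself. Arbarello and De Concini \cite{AD} and Mulase \cite{Mul} characterised Jacobians by systems of equations of the hierarchy. Shiota \cite{Shi} proved Novikov's conjecture that the first equation suffices. Krichever replaced that equation by one of its auxiliary linear problems, see \cite{Kri}, and Arbarello et al \cite{ACP} gave algebro-geometric proofs. To our knowledge no characterisation by the second equation alone was known.

From these works we borrow the use of Laurent expansions along $\Theta$ \cite{AKM,Kri}, the attention to the locus $\theta=\theta_x=0$ \cite{Shi,ACP} and the use of the theorem of Ein and Lazarsfeld \cite{EL}, as in \cite{ACP}. We have no linear problem for \eqref{jm} alone. In its place we use the obstruction to the Painlev\'e test together with a transcendence theorem of Ax \cite{Ax}.

Section 2 collects the tools, and Section 3 contains the singularity analysis of the three equations. For \eqref{jm} it shows that two functions $p$ and $\kappa$ on the singular manifold are functionally dependent at fixed $t$. Sections 4, 5 and 6 show that on a theta divisor $\kappa$ is a quadratic polynomial in $p$. In Section 7 we deduce \eqref{kp} and state the theorem. Each lemma is stated at the end of the argument which proves it.

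\section{Preliminaries}

\emph{General} means outside a proper closed subvariety, and \emph{very general} means outside countably many of them. The \emph{closure} of a set of vectors is the smallest abelian subvariety $Y'$ whose tangent space $TY'$ contains them. Recall that $X$ has only countably many abelian subvarieties.

\subsection{Theta functions}
After division by $\theta^2$, equations \eqref{bil} and \eqref{kp} read $J+c=0$ and $T+\alpha w_{yy}+\beta w_{xx}+\delta=0$, where
\[
J=w_{xxxy}+3w_{xx}w_{xy}+2w_{yt}-3w_{xz},\qquad T=w_{xxxx}+3w_{xx}^2-4w_{xt}.
\]
Multiplying $\theta$ by the exponential of a quadratic form changes $c,\beta,\delta$ and adds to $Z$ a combination of $U$ and $V$. This does not affect our statements. We may therefore use the canonical normalisation \cite{BL}, in which
\[
\partial_v\log\theta(\zeta+\lambda)=\partial_v\log\theta(\zeta)+\pi H(v,\lambda),\qquad\lambda\in\Lambda,
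\]
with $H$ a positive definite Hermitian form, antilinear in $\lambda$. We need the following facts.

\smallskip
\noindent\textbf{(F1)} An ample divisor on an abelian variety is not invariant under any nonzero constant vector field. It meets every coset of a nonzero abelian subvariety, and it is connected if the variety has dimension at least two. An abelian function annihilated by $\partial_v$ is constant along the closure of $v$. In particular equation \eqref{jm}, which is $J_x=0$, forces $J$ to have no poles and so is equivalent to \eqref{bil}.

\smallskip
\noindent\textbf{(F2)} Let $G$ be an abelian function on a coset $\zeta+Y'\not\subset\Theta$ and let $v\in\C^g$. If $G+\partial_v\log\theta$ is holomorphic on $\zeta+TY'$, then it is constant and $H(v,TY')=0$. Indeed, its derivatives are holomorphic and periodic, so it is affine. Its increments are then both linear and antilinear in $\lambda$, so they vanish.

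\smallskip
\noindent\textbf{(F3)} The divisor $\Theta$ is normal with rational singularities \cite[Theorem 1]{EL}. These are canonical because $\Theta$ is a hypersurface. By \cite[Corollary 1.14]{Reid}, outside a subset of codimension three in $\Theta$, near any singular point $\theta$ is a unit times $F(X_1,X_2,X_3)$. Here the $X_i$ are part of a coordinate system and $F=0$ is a Du Val singularity. Such a singularity has multiplicity two, and if its quadratic part is a square $l^2$, its cubic part is not divisible by $l$. If $\dim Y'\geq2$, the general fibre $\Theta\cap(\zeta+Y')$ of $\Theta\to X/Y'$ is again normal with rational singularities. By (F1) it is therefore reduced and irreducible.

\smallskip
\noindent\textbf{(F4)} (Ax \cite{Ax}.) Let $\gamma$ be an irreducible germ of analytic curve in $TY'$ whose image in $Y'$ lies in no coset of a proper abelian subvariety. Then the dimensions of its Zariski closures in $TY'$ and in $Y'$ add up to at least $\dim Y'+1$.

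\smallskip
\noindent\textbf{(F5)} (Shiota \cite{Shi}.) If \eqref{kp} holds with $U\neq0$, then $X$ is the Jacobian of a smooth curve. The usual form, $\alpha=3$ and $\beta=0$, is reached by replacing $V$ by $\sqrt{\alpha/3}\,V$, which may be zero, and $W$ by $W-\beta U/4$.

\subsection{Transversality}\label{trans}
Let $Y$ be an abelian variety and $S\subset TY$ a subspace of dimension $k$. Let $\Omega_S$ be the constant form induced by a nonzero holomorphic form of top degree on $TY/S$. An irreducible subvariety $M$ of codimension $k$ is \emph{transversal} to $S$ if $T_\zeta M\oplus S=TY$ at a general $\zeta\in M$. Up to a fixed factor, $\int_M\Omega_S\wedge\overline\Omega_S$ is positive if $M$ is transversal and zero otherwise. Hence, if an effective cycle has a component transversal to $S$, so has every effective cycle homologous to it.

\subsection{Singularity analysis}
We use the test of Weiss et al \cite{WTC} with a noncharacteristic singular manifold $x=f(y,z,t)$, so that $p:=f_y\neq0$. For each of the three equations the dominant terms give the expansion
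\begin{equation}
u=2\xi^{-1}+a_0+a_1\xi+a_2\xi^2+\cdots,\qquad \xi=x-f, \label{lau}
\end{equation}
where the $a_j$ depend on $y,z,t$. The resonances are $-1,1,4,6$, as in \cite{HPSL}. The test is passed if $f,a_0,a_3,a_5$ can be prescribed arbitrarily.

\section{Singularity analysis for equations \eqref{jm}, \eqref{e1} and \eqref{e2}}

Each equation has the form $(u_{xxy}+3u_xu_y)_x+Qu=0$. In the variables $\xi,y,z,t$ we have $Q=q\partial_\xi^2+\mathcal M\partial_\xi+\mathcal R$. Here $q$ is a function and $\mathcal M$ a first-order operator in $y,z,t$, and $\mathcal R$ consists of the terms of $Q$ without $\partial_x$. The equation becomes $G_\xi+\mathcal Ru=0$, where
\[
G=u_{\xi\xi y}-pu_{\xi\xi\xi}+3u_\xi u_y-3pu_\xi^2+qu_\xi+\mathcal Mu=\sum_{j\geq-2}G_j\xi^j .
\]
Substitution of \eqref{lau} gives
\begin{align*}
G_{-2}&=12pa_1-6a_{0,y}-2q,\qquad G_{-1}=24pa_2-6a_{1,y}+2\mathcal M1,\\
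G_1&=24pa_4+3a_1a_{1,y}+\mathcal Ma_1-a_2G_{-2},\\
G_2&=6a_{4,y}+3a_1a_{2,y}+6a_2a_{1,y}-12pa_2^2+\mathcal Ma_2-\tfrac32a_3G_{-2}.
\end{align*}
The equations $G_{-2}=G_{-1}=0$ and $G_1=-\mathcal Ra_0$ determine $a_1,a_2,a_4$. There is no condition at the resonance $4$. At the resonance $6$ the condition is
\begin{equation}
K:=6a_{4,y}+3a_1a_{2,y}+6a_2a_{1,y}-12pa_2^2+\mathcal Ma_2+\tfrac12\mathcal Ra_1=0. \label{K}
\end{equation}

\textbf{Case 1: Equations \eqref{e1} and \eqref{e2}.}
Add to $a_0$ a function $h(z,t)$. This leaves $a_1$ and $a_2$ unchanged, adds $-\mathcal Rh/(24p)$ to $a_4$, and so adds $p_y\mathcal Rh/(4p^2)$ to $K$. Since $\mathcal Rh=-3h_{zz}$ for \eqref{e1} and $\mathcal Rh=2h_{zt}$ for \eqref{e2}, $K$ does not vanish identically.

\textbf{Case 2: Equation \eqref{jm}.}
Here
\[
q=2pf_t+3f_z,\qquad \mathcal M=-3\partial_z-2p\partial_t-2f_t\partial_y-2p_t,\qquad \mathcal R=2\partial_y\partial_t .
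\]
Put $\kappa=3a_1+2f_t$ and $r=3a_1-2f_t$. The equations for $a_2$ and $a_4$ become
\[
12pa_2=\kappa_y,\qquad 72a_4=-2r_t-12ra_2+3\kappa_z/p .
\]
The terms of \eqref{K} after the first add up to $(ra_2)_y+\frac16r_{yt}-\frac14(\kappa_y/p)_z$. Thus $4K=(\kappa_z/p)_y-(\kappa_y/p)_z$. By the choice of $a_0$, the function $\kappa$ can be prescribed independently of $f$. Writing $\{p,\varphi\}=p_y\varphi_z-p_z\varphi_y$, we have proved the following.

\begin{lemma}\label{L1}
None of \eqref{jm}, \eqref{e1}, \eqref{e2} passes the Painlev\'e test. A solution \eqref{lau} of \eqref{jm} satisfies
\begin{equation}
\kappa_y=12pa_2,\qquad \{p,\kappa\}=0,\qquad\text{where }\kappa=3a_1+2f_t. \label{res}
\end{equation}
\end{lemma}

For comparison, when $u=w_x$ and $w-2\log\xi$ is regular, we have up to regular terms
\begin{equation}
T\equiv-\frac{4\kappa}{\xi^2}-\frac{24a_2}{\xi},\qquad w_{yy}\equiv-\frac{2p^2}{\xi^2}-\frac{2p_y}{\xi},\qquad w_{xx}\equiv-\frac2{\xi^2}. \label{pp}
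\end{equation}
So \eqref{kp} requires $\kappa=-\frac12(\alpha p^2+\beta)$, whereas formal solutions of \eqref{jm} allow $\kappa$ to be any function of $p$ and $t$. A global argument is therefore needed.

\section{Reductions on the theta divisor}

From now on \eqref{bil} holds with $U,V,Z$ linearly independent. Put
\[
\Pi=\langle U,V\rangle,\qquad A=\langle U,V,Z\rangle .
\]
Let $Y$ be the closure of $A$ and let $N=\dim Y\geq3$. The quantities $p=-\theta_y/\theta_x$, $f_t=-\theta_t/\theta_x$, $a_1$, $a_2$ and $\kappa$ are rational functions on $\Theta$, regular where $\theta_x\neq0$. They satisfy \eqref{res}. For a function on $\Theta$ the subscripts $y$ and $z$ denote derivatives along the tangent fields $V+f_yU$ and $Z+f_zU$.

\subsection{Reduction to a curve}
We first observe that, if $\dim Y'\geq2$ and $TY'$ contains a nonzero $v_0\in\Pi$, then $p$ is not constant on the general fibre of $\Theta\to X/Y'$. Suppose that $p=p_0$ on such a fibre. Then $\partial_{V+p_0U}\log\theta$ is holomorphic on the coset, and (F2) gives $H(V+p_0U,v_0)=0$. As $H(v_0,v_0)>0$, at most one $p_0$ satisfies this. So $p=p_0$ on all of $\Theta$, and (F2) for $X$ gives $V+p_0U=0$, which is false.

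Let $\varphi$ be a rational function on $\Theta$ with $\{p,\varphi\}=0$, and let $\zeta\in\Theta$ be very general. On the surface $\Theta\cap(\zeta+A)$ the map $(p,\varphi)$ has rank at most one. It is therefore constant on an irreducible curve germ $\gamma$ through $\zeta$. Let $\zeta+Y'$ be the smallest coset containing $\gamma$, so that $Y'\subset Y$, and put $k=\dim(A\cap TY')\leq3$. By (F4) the Zariski closure $\overline\gamma$ has codimension at most $k-1$ in $\zeta+Y'$.

Since $\zeta$ is very general, $\Theta\cap(\zeta+Y')$ is a general fibre. It contains $\overline\gamma$, so $k\geq2$ and $TY'\cap\Pi\neq0$. By the observation, $\overline\gamma$ is not the whole of this irreducible fibre. Hence $k=3$, $Y'=Y$, and $\overline\gamma$ is a divisor in the fibre. Both $p$ and $\varphi$ are constant on this divisor, which passes through a very general point. This proves the following.

\begin{lemma}\label{L2}
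If $\{p,\varphi\}=0$, then $\varphi$ is algebraic over $\C(p)$ on the general fibre of $\Theta\to X/Y$.
\end{lemma}

Fix a general fibre $\Delta$. It is an ample normal divisor in a coset which we identify with $Y$. Let $C$ be the smooth projective curve whose function field is the algebraic closure of $\C(p)$ in $\C(\Delta)$, and let $s:\Delta\dashrightarrow C$ be the natural map. Then $p$ and $\kappa$ are functions on $C$. We denote by $n$ the degree of $p:C\to\PP^1$.

By normality, $s$ is regular outside the indeterminacy locus $I$ of $p$, which has codimension at least two in $\Delta$. Choose a resolution $\widetilde\Delta$ on which $s$ is a morphism. Let $M_{s_0}$ be the push-forward to $\Delta$ of the fibre over $s_0\in C$. These cycles are homologous, and the general one is irreducible.

\subsection{Plane sections}
We have $p_y\not\equiv0$. Otherwise a line with direction $V+pU$ would lie in $\Theta$ through a very general point, and so would a coset of a nonzero abelian subvariety. By countability this contradicts (F1).

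Hence the general $M_s$ is transversal to $\Pi$. By Subsection \ref{trans}, every $M_{s_0}$ has a transversal component. At a general point $\zeta$ of such a component, $\Delta$ is smooth and $s$ is regular. Transversality there gives the following.

\begin{lemma}\label{L3}
Every $M_{s_0}$ has a component transversal to $\Pi$. At a general point $\zeta$ of any such component, $(\theta_x,\theta_y)\neq(0,0)$. On the smooth curve germ $\Gamma=\Delta\cap(\zeta+\Pi)$ the map $s$ is holomorphic and nonconstant, with $s(\zeta)=s_0$.
\end{lemma}

Thus a meromorphic form on $C$ is regular, or has zero residue, at $s_0$ exactly when its pull-back to $\Gamma$ has that property at $\zeta$.

\subsection{Further reduction to a rational curve}
As $\Delta$ is ample with rational singularities and $N\geq3$, we have $h^1(\mathcal O_{\widetilde\Delta})=h^1(\mathcal O_\Delta)=N$. So every holomorphic one-form on $\widetilde\Delta$ comes from a constant form on $Y$.

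We claim that $\{p,p_y\}\not\equiv0$. If not, $p_y$ is a function on $C$ by Lemma \ref{L2}. The forms $dp/p_y$ and $p\,dp/p_y$ pull back to $dy$ and $dx$ on each $\Gamma$, so they are holomorphic on $C$. They give independent constant forms $\omega_1,\omega_2$ with $\omega_2=p\omega_1$ on $\Delta$. Then $\Delta$ is invariant under $\ker\omega_1\cap\ker\omega_2\neq0$, contrary to (F1).

It follows that, for general $s$, some level divisor of $p_y$ on $M_s$ has a component transversal to $A$. By Subsection \ref{trans}, so has the image of the polar divisor of $p_y$ on the normalisation of $M_s$. Call that component $B$. It has codimension three in $Y$.

Wherever $p$ is a regular function on $\Delta$, so is $p_y=(\partial_V+p\partial_U)p$. Therefore $B$ lies in $I$ and is one of its finitely many components. One such $B$ lies in infinitely many $M_s$. The fibre of $\widetilde\Delta\to\Delta$ over any point of this $B$ then maps onto $C$. Constant forms vanish on that fibre, so $C$ has no nonzero holomorphic form.

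\begin{lemma}\label{L4}
The curve $C$ is rational. There is a component $B$ of $I$, of codimension three in $Y$ and transversal to $A$, which lies in the general $M_s$.
\end{lemma}

\section{The analysis at the base points}

We now bound $n$. Let $\zeta$ be a general point of $B$ and put
\[
\tau(x,y,z)=\theta(\zeta+xU+yV+zZ)=\tau_1+\tau_2+\cdots,
\]
with $\tau_i$ homogeneous of degree $i$. Since $B\subset I$, we have $\tau_x(0)=\tau_y(0)=0$. For general $v=V+p_0U$ consider the germ $\mathcal C_v=\{\tau=\tau_v=0\}$.

Each of the $n$ divisors $M_s$ with $p(s)=p_0$ meets the slice $\zeta+A$ in a positive-dimensional subgerm of $\mathcal C_v$. Different $M_s$ meet only in $I$, hence in the slice only at the origin. So, if $\mathcal C_v$ is a curve, $n$ is at most its multiplicity. In this count we may discard any branch which does not depend on $v$.

\textbf{Case 3: $\tau_1=0$, and $\tau_2$ is not the product of $z$ and a linear form not proportional to $z$.}
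Here $B$ lies in the singular locus of $\Delta$. As $\Delta$ is general and $B$ is transversal to $A$, (F3) applies at $\zeta$ and the $X_i$ are coordinates on the slice. So $\tau=0$ is a Du Val singularity. There are three possibilities.
\begin{itemize}
\item If $\tau_2$ has rank at least two, then $\partial_v\tau_2$ is nonzero and prime to $\tau_2$. The multiplicity of $\mathcal C_v$ is $2$.
\item If $\tau_2=l^2$ with $l(v)\neq0$, then $\tau_v=0$ is a smooth surface on which $l$ vanishes to order at least two. On it $\tau$ has the nonzero leading form $\tau_3|_{l=0}$. The multiplicity is $3$.
\item If $\tau_2$ is a multiple of $z^2$, then $\tau_v$ has the leading form $\partial_v\tau_3$, which is prime to $z$. The multiplicity is $4$.
\end{itemize}

\textbf{Case 4: The remaining points.}
Let $h,\ell,b$ be the restrictions of $\theta,\theta_z,\theta_t$ to the plane $\zeta+\Pi$. The order $e$ of $\ell$ at the origin is $0$ if $\tau_1\neq0$, and $1$ otherwise. We have $h\not\equiv0$, since otherwise $\Delta$ would be swept out by $B+\Pi$ and would be invariant under $\Pi$. Write the order of $h$ as $e+j$. Then $j\geq2$.

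We eliminate $z$ by means of $\tau=0$ if $e=0$, and of $\tau_v=0$ if $e=1$. This identifies $\mathcal C_v$ with the plane curve
\begin{equation}
\ell h_v-h\ell_v+\mathrm{Rem}=0, \label{pl}
\end{equation}
where $\mathrm{Rem}$ is divisible by $h^2$ if $e=0$ and by $h_v^2$ if $e=1$. The ratio of the leading forms of $h$ and $\ell$ is not constant, so the multiplicity is $j+2e-1$. This is at most $4$ when $j\leq3$.

For $j\geq4$ we use the differential equation. We have $b=\gamma\ell+\gamma_0h+\gamma_1h_x+\gamma_2h_y$ with holomorphic coefficients. This is trivial for $e=0$. For $e=1$ the $X_i$ of (F3) are again coordinates on the slice, so $\theta_t$ lies in the ideal $(\theta,\theta_x,\theta_y,\theta_z)$. On the plane, equation \eqref{bil} is
\[
\tfrac12(D_x^3D_y+c)\,h\cdot h+2(hb_y-h_yb)-3(h\ell_x-h_x\ell)=0 .
\]
Choose coordinates $\sigma,\eta$ at the origin with $3\partial_x-2\gamma\partial_y=\partial_\sigma$. The equation becomes
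\begin{equation}
\ell h_\sigma-h\ell_\sigma+2\gamma_yh\ell+\mathcal Q=0. \label{wt}
\end{equation}
Each term of $\mathcal Q$ is a holomorphic multiple of a product of two derivatives of $h$ whose orders add up to at most four.

For real $\omega\geq1$, let $\nu_\omega$ be the order of a series when $\sigma,\eta$ have weights $1,\omega$. The set of $\omega$ for which
\begin{equation}
\nu_\omega(h)-\nu_\omega(\ell)=j\omega \label{nu}
\end{equation}
is closed and contains $1$. It is also open. Indeed, \eqref{nu} and $j\geq4$ give
\[
\nu_\omega(\mathcal Q)\geq2\nu_\omega(h)-4\omega\geq\nu_\omega(h)+\nu_\omega(\ell).
\]
By \eqref{wt} the weighted leading forms then satisfy $\ell^*h^*_\sigma=h^*\ell^*_\sigma$. So $h^*$ is a constant multiple of $\eta^j\ell^*$, and this implies \eqref{nu} for nearby weights.

Thus \eqref{nu} holds for all $\omega\geq1$, and letting $\omega\to\infty$ shows that $\eta^j$ divides $h$. The left side of \eqref{pl} is then divisible by $\eta^{j-1}$. This factor corresponds to the branch $z=\eta=0$, which does not depend on $v$. The other factor has multiplicity $2e\leq2$.

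\begin{lemma}\label{L5}
The degree of $p:C\to\PP^1$ is at most four.
\end{lemma}

\section{The analysis at the poles of $p$}

On a curve $\Gamma$ of Lemma \ref{L3} we have $dx=p\,dy$, and by \eqref{res}
\begin{equation}
d\kappa=12a_2\,dx,\qquad d\kappa/p=12a_2\,dy. \label{dk}
\end{equation}
If $p(s_0)$ is finite, then $\theta_x(\zeta)\neq0$, so the form $d\kappa/p$ on $C$ is regular at $s_0$.

\subsection{Local form}
Let $s_0$ be a pole of $p$, so that $\theta_x=0\neq\theta_y$ at $\zeta$. Write
\[
\theta(\zeta+xU+yV+tW)=E\cdot\bigl(y-\phi(x,t)\bigr),\qquad E(0)\neq0 .
\]
Since $\Delta$ and $\zeta$ are general, near $\zeta$ the divisor of $\theta_x$ on $\Theta$ is a multiple of a smooth divisor transversal to $\Pi$. Hence $\phi-y_0(t)$ is a unit times $(x-x_0(t))^m$, with $m\geq2$ and $x_0(0)=y_0(0)=0$. Primes will denote $x$-derivatives, so that $p=1/\phi'$.

On $\Theta$ equation \eqref{bil} reads
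\[
\theta_y(\theta_{xxx}+2\theta_t)=3\theta_{xx}\theta_{xy}+3\theta_x(\theta_z-\theta_{xxy}).
\]
At $t=0$ this gives $\phi'''+2\phi_t=O(x^{m-2})$. But $\phi_t$ is a constant plus $O(x^{m-1})$, while for $m\geq4$ the function $\phi'''$ has order exactly $m-3\geq1$. So $m$ is $2$ or $3$, and the poles of $p$ on $C$ are at most double.

With $\tilde u=2E_x/E$, which is holomorphic, the expansion of $u=2\theta_x/\theta$ gives
\begin{equation}
a_1=\frac{2\phi'''}{3\phi'}-\frac{\phi''^2}{2\phi'^2}+\tilde u_x,\qquad
a_2=\frac{\phi''''}{4\phi'}-\frac{\phi''\phi'''}{2\phi'^2}+\frac{\phi''^3}{4\phi'^3}+\frac{\tilde u_{xx}}2. \label{aa}
\end{equation}
Consequently, on $\Gamma$,
\begin{align}
d\kappa/p&=3\,d\bigl(\phi'''-\phi''^2/\phi'\bigr)+6\tilde u_{xx}\,dy, \label{x1}\\
p\,(da_1-2a_2\,dx)&=\tfrac16\,d\bigl(\phi'''/\phi'^2-\phi''^2/\phi'^3\bigr)+\tilde u_{xy}\,dx. \label{x2}
\end{align}
By \eqref{x1} the form $d\kappa/p$ has no residues. As $C$ is rational, $d\kappa/p=d\mu$ for a rational function $\mu$ on $C$. This function has a simple pole at $s_0$ if $m=2$, and no pole there if $m=3$.

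Next, \eqref{dk} and $\kappa=3a_1+2f_t$ give $d\kappa=6(da_1-2a_2dx)+4\,df_t$. Since $f_t=-p\phi_t$, the form $p\,df_t$ differs from $\frac12\partial_t(1/\phi')\,dx$ by an exact form. With \eqref{x2} we obtain
\begin{equation}
\Res_\Gamma p\,d\kappa=2\dot\rho(0),\qquad\text{where }\rho(t)=\Res_{x=x_0(t)}\frac{dx}{\phi'}. \label{rho}
\end{equation}

\subsection{The residue at a simple pole}
We show that $p\,d\kappa$ has zero residue at a simple pole $s_0$ of $p$. The parameter $t$ translates the coset of $Y$ by $tW$. Near a general coset the curves $C$ form a smooth family, in which the poles of $p$ remain distinct and keep their orders. Its total space is the normalisation of $(X/Y)\times\PP^1$ in $\C(\Theta)$, and $\Theta$ maps to it holomorphically wherever $p$ is defined. So points $\zeta$ which lie over the same simple pole at $t=0$ continue to do so for small $t$.

\textbf{Case 5: Some transversal component over $s_0$ has $m=3$.}
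Move $x_0$ to $0$ and write $\phi'=k_0x^2(1+k_1x+\cdots)$. Then $\rho=-k_1/k_0$. By \eqref{aa} we have $a_2=-k_1/(2x^2)+O(1/x)$, so $\kappa=6k_1/x+O(1)$. But $p$ has a double pole on $\Gamma$ and a simple pole on $C$, so every function on $C$ has even order on $\Gamma$. Hence $k_1=0$. This holds for all small $t$, so $\rho\equiv0$ and the residue \eqref{rho} vanishes.

\textbf{Case 6: All transversal components over $s_0$ have $m=2$.}
Now $p\sim\rho/x$ with $\rho\neq0$, and $\kappa\sim-3/(2x^2)$ by \eqref{dk} and \eqref{aa}. So $-3/(2\rho^2)$ is the value of $\kappa/p^2$ at $s_0$. Thus $\rho$ is constant on each transversal component, and its values on different components agree up to sign.

Suppose that both signs occur. The corresponding functions satisfy $\rho_+(t)=-\rho_-(t)$ for small $t$. By \eqref{rho} the residue at $s_0$ equals both $2\dot\rho_+(0)$ and $2\dot\rho_-(0)$, so it is zero.

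It remains to exclude that only one value $\rho$ occurs. Take a global coordinate $s$ on $C$ with $s=1/p+O(p^{-2})$ at $s_0$. We may assume that the fibre $s=0$ in $\widetilde\Delta$ has normal crossings. Extend $dx$ from $\Pi$ to a constant form on $Y$, put $\Omega=\Omega_\Pi$, and consider the form of top degree
\[
\psi=s^{-1}(dx-\rho\,ds)\wedge\Omega .
\]
The transversal components of the fibre are reduced, and on them $dx/ds=\rho$ along $\Gamma$. So $\psi$ has no pole on them. On every other component, exceptional or not, $\Omega$ restricts to zero. So near the fibre $s^{-1}ds\wedge\Omega$ has poles, all simple, only on the transversal components.

By Stokes' theorem on $|s|\geq r$, the integral of $s^{-1}dx\wedge\Omega\wedge\overline\Omega$ over $|s|=r$ vanishes. Hence, for small $r>0$,
\[
\int_{|s|=r}\psi\wedge\overline\Omega=-2\pi i\rho\int_{M_s}\Omega\wedge\overline\Omega,
\]
which is a nonzero constant. Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$. For large $\operatorname{Re}\lambda$ the integral
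\[
\Xi(\lambda)=\int_{\widetilde\Delta}|s|^{2\lambda}\chi(|s|)\,\frac{d\bar s}{\bar s}\wedge\psi\wedge\overline\Omega
\]
is therefore a nonzero constant times $\int_0^\infty r^{2\lambda-1}\chi(r)\,dr$. Its continuation has a pole at $\lambda=0$.

On the other hand, we can continue $\Xi$ by the method of Atiyah \cite{At}, using a partition of unity and coordinates in which $s=\prod z_i^{m_i}$. The integrand is $\prod|z_i|^{2\lambda m_i}$ times a smooth form divided by a monomial. By the description of the poles above, for each $i$ this monomial contains at most a power of $z_i$ or a single factor $\bar z_i$, but not both. Integration by parts lowers each power of $z_i$ to at most one, at the cost of factors $(\lambda m_i-k)^{-1}$ with $k\geq1$. What remains is integrable for $\lambda$ near $0$. So $\Xi$ is holomorphic at $0$, a contradiction.

\begin{lemma}\label{L6}
The poles of $p$ on $C$ are at most double. We have $d\kappa=p\,d\mu$, where the poles of $\mu$ are simple and occur only at simple poles of $p$. At every simple pole of $p$ the forms $d\mu$, $p\,d\mu$ and $p^2d\mu$ have zero residue.
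\end{lemma}

\subsection{The determination of $\kappa$}
Let $p$ have $n_1$ simple and $n_2$ double poles, so that $n_1+2n_2\leq4$ by Lemma \ref{L5}. Suppose that $\mu_{pp}=d^2\mu/dp^2\not\equiv0$. Then $n_1\geq1$, as $\mu$ is not constant.

At a simple pole of $p$, Lemma \ref{L6} gives
\begin{equation}
d\mu/dp=\text{const}+O(p^{-4}), \label{mu}
\end{equation}
so $\mu_{pp}$ vanishes to order at least five. The same is true at a double pole, where $\mu$ is regular. The form $dp$ has $2n_1+3n_2-2$ zeros. At a zero of order $k$, the function $\mu_{pp}$ has a pole of order at most $2k+1\leq3k$, and it has no other poles. Comparing zeros with poles gives $5(n_1+n_2)\leq3(2n_1+3n_2-2)$, that is, $n_1+4n_2\geq6$.

The only possibility is $n_1=2$, $n_2=1$. In a suitable coordinate
\[
p=s^2+p_0+\frac{p_1}{s-s_1}+\frac{p_2}{s-s_2},\qquad \mu=\mu_0+\frac{\mu_1}{s-s_1}+\frac{\mu_2}{s-s_2},\qquad s_1\neq s_2 .
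\]
If $\mu_i=0$ for $i=1$ or $2$, then $\mu$ has degree one while $d\mu$ vanishes at $s_i$ by \eqref{mu}, which is impossible. So $\mu_1\mu_2\neq0$. By \eqref{mu} the function
\[
p-(p_1/\mu_1)\mu=s^2+\text{const}+k/(s-s_2),
\]
where $k$ is a constant, has vanishing first and second derivatives at $s_1$. These conditions are $2s_1=k/(s_1-s_2)^2$ and $k=-(s_1-s_2)^3$, and they give $s_2=3s_1$. By symmetry $s_1=3s_2$, which contradicts $s_1\neq s_2$.

Hence $d\mu/dp$ is constant, and integration of $d\kappa=p\,d\mu$ gives the following.

\begin{lemma}\label{L7}
On the general fibre $\Delta$ we have $\kappa=-\frac12(\alpha p^2+\beta)$, where the numbers $\alpha,\beta$ may depend on the fibre.
\end{lemma}

\section{Reduction of the Jimbo--Miwa equation to the KP equation}

By Lemma \ref{L7} and \eqref{res}, $12a_2=-\alpha p_y$ on $\Delta$. So by \eqref{pp} the abelian function $T+\alpha w_{yy}+\beta w_{xx}$ has no pole on the coset, and
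\begin{equation}
T+\alpha w_{yy}+\beta w_{xx}+\delta=0 \label{rel}
\end{equation}
there, for a number $\delta$. The functions $w_{yy},w_{xx},1$ are linearly independent on the coset, because $p$ is not constant on $\Delta$. By Cramer's rule $\alpha,\beta,\delta$ are rational functions on $X/Y$. We must show that they are constant. If $X$ is simple, then $Y=X$ and there is nothing to prove.

\subsection{Independence of $t$}
Put
\[
\mathcal L=\partial_x^3\partial_y+3w_{xx}\partial_x\partial_y+3w_{xy}\partial_x^2+6w_{xxy}\partial_x+2\partial_y\partial_t-3\partial_x\partial_z .
\]
For any function $w$, Leibniz's rule gives the identities
\[
\mathcal Lw_{xx}=J_{xx},\qquad\mathcal Lw_{yy}=J_{yy},\qquad\mathcal LT=J_{xxxx}+6(w_{xx}J_x)_x-4J_{xt}.
\]
Since $J$ is constant, applying $\mathcal L$ to \eqref{rel} gives $\alpha_tw_{yyy}+\beta_tw_{xxy}=0$. The coefficient of $\xi^{-3}$ shows that $\alpha_tp^2+\beta_t=0$ on $\Delta$, so $\alpha_t=\beta_t=0$.

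Let $\widehat Y$ be the closure of $U,V,Z,W$. On a general coset of $\widehat Y$ the functions $\alpha,\beta$ are constant. There $\delta$ is invariant under $U$, and by \eqref{rel} it can have poles only on an irreducible ample divisor. By (F1) it is constant as well. Thus $\alpha,\beta,\delta$ are rational functions on $X/\widehat Y$.

\subsection{Absence of poles}
We use a solvability condition of Poincar\'e--Melnikov type. Suppose that the largest order of pole of $\alpha,\beta,\delta$ along some prime divisor of $X/\widehat Y$ is $k\geq1$. The coset $Y_0$ over a general point of this divisor is not contained in $\Theta$, by (F1). Translate $Y_0$ by $\epsilon$ times a vector transversal to the divisor. Multiplied by $\epsilon^k$, equation \eqref{rel} becomes an identity on $Y_0$,
\begin{equation}
P_\epsilon w+\delta_\epsilon+\epsilon^kT=0,\qquad P_\epsilon=\alpha_\epsilon\partial_y^2+\beta_\epsilon\partial_x^2. \label{eps}
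\end{equation}
Here $w$ and $T$ depend on $\epsilon$, and $\alpha_\epsilon,\beta_\epsilon,\delta_\epsilon$ are holomorphic in $\epsilon$ and do not all vanish at $0$. The subscript $0$ will denote values at $\epsilon=0$.

We have $P_0w_0+\delta_0=0$, so $P_0\neq0$. Write $P_0=\partial_+\partial_-$, where $\partial_\pm$ are the derivatives along $v_\pm\in\Pi$. Since $P_0w_0$ has no double poles, each component of the ample divisor $\Theta|_{Y_0}$ is invariant under $v_+$ or $v_-$. By (F1) neither vector leaves all the components invariant. In particular $v_+$ and $v_-$ are independent. So $\alpha_0\beta_0\neq0$, and $U=c_+v_++c_-v_-$ with $c_+c_-\neq0$.

Let $Y_\pm$ be the closure of $v_\pm$. The divisor $\Theta|_{Y_0}$ is a sum of pull-backs from $\widehat Y/Y_-$ and $\widehat Y/Y_+$. Taking theta functions for these, we get
\[
w_0=w_++w_-+\text{a quadratic polynomial},\qquad\partial_-w_+=\partial_+w_-=0 .
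\]
Here $\partial_+^3w_+\not\equiv0$, because some component is not invariant under $v_+$. It follows that
\begin{equation}
T_0=T_++T_-+6c_+^2c_-^2\,(\partial_+^2w_+)(\partial_-^2w_0), \label{T0}
\end{equation}
with abelian functions $T_\pm$ satisfying $\partial_\mp T_\pm=0$.

Factor $P_\epsilon=(\partial_-+\lambda(\epsilon)\partial_+)\,\partial_+^\epsilon$ holomorphically in $\epsilon$, with $\lambda(\epsilon)=\sum_{i\geq1}\lambda_i\epsilon^i$ and with $\partial_+^\epsilon$ equal to $\partial_+$ at $\epsilon=0$. Expand $\partial_+\partial_+^\epsilon w=\sum_{i\geq0}F_i\epsilon^i$. The $F_i$ are abelian functions on $Y_0$. Let $i$ be the smaller of $k$ and the order of $\lambda$. Apply $\partial_+$ to \eqref{eps} and take the coefficient of $\epsilon^i$. This gives
\[
\partial_-F_i+\lambda_i\partial_+^3w_+=\begin{cases}0,&i<k,\\-\partial_+T_0,&i=k.\end{cases}
\]
By \eqref{T0} this has the form $\partial_-F_i=A_0+A_1\partial_-^2w_0$, where $A_0,A_1$ are abelian functions constant along $Y_-$. If $i<k$, then $A_0\not\equiv0$. If $i=k$, then $A_1=-6c_+^2c_-^2\partial_+^3w_+\not\equiv0$.

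On a general coset of $Y_-$ in $Y_0$, the function $\Phi=F_i-A_1\partial_-w_0$ satisfies $\partial_-\Phi=A_0$. Its derivatives along $Y_-$ are abelian functions annihilated by $\partial_-$, so they are constant and $\Phi$ is holomorphic. By (F2), $\Phi$ is constant and $A_1H(v_-,v_-)=0$. Hence $A_0=A_1=0$, a contradiction.

So $\alpha,\beta,\delta$ have no poles and are constant. This proves \eqref{kp}, and by (F5) $X$ is a Jacobian.

\subsection{The converse}
Let $X$ be the Jacobian of a curve of genus $g\geq3$. Expand the Abel map as $\sum U_iq^i/i$ in a local parameter $q$ at a point which is not a Weierstrass point. Then $U_1,U_2,U_3$ are independent. By Krichever's construction (see \cite{Kri,Shi}), $\theta(\zeta+\sum t_iU_i)$ times the exponential of a quadratic form in the $t_i$ is a tau function of the KP hierarchy. It therefore satisfies $(D_1^3D_2+2D_2D_3-3D_1D_4)\tau\cdot\tau=0$ \cite{JM}.

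This gives \eqref{bil} with $U=U_1$, $V=U_2$, $W=U_3$ and $Z\equiv U_4$ modulo $\langle U_1,U_2\rangle$. The substitution $q\mapsto q+aq^2$ preserves $\langle U_1,U_2\rangle$ and changes $U_4$ to $U_4+4aU_3$ modulo this plane. So $U,V,Z$ are independent for general $a$.

We have now proved the main result.

\begin{theorem}
Let $X$ be an indecomposable principally polarised complex abelian variety of dimension $g\geq3$, with theta function $\theta$.
\begin{enumerate}
\item If $\theta$ satisfies the Jimbo--Miwa equation \eqref{bil} with $U,V,Z$ linearly independent, then it satisfies the KP equation \eqref{kp}, with the same $U,V,W$ and with some constants $\alpha,\beta,\delta$. The case $\alpha=0$ is the KdV equation.
\item $X$ is the Jacobian of a smooth curve if and only if there are linearly independent vectors $U,V,Z$ and a vector $W$ such that
\[
u=2\partial_x\log\theta(\zeta+xU+yV+zZ+tW)
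\]
solves \eqref{jm} identically in $\zeta$.
\end{enumerate}
\end{theorem}

The independence of $U,V,Z$ cannot be weakened to that of $U,V$. Theta functions of Prym varieties of double covers with two branch points satisfy \eqref{bil} with $Z\in\langle U,V\rangle$, which is then a bilinear equation of the Novikov--Veselov hierarchy \cite{VN,Shi2}. For $g\geq5$ these varieties depend on $3g-1$ parameters \cite{MP}, so in general they are not Jacobians.

\section{Conclusion}

The Jimbo--Miwa equation and its two extended forms fail the Painlev\'e test at the last resonance. For the Jimbo--Miwa equation the obstruction is the determinant $\{p,\kappa\}$. Formally its vanishing leaves an arbitrary function. On an irreducible theta divisor, with three independent spatial wave vectors, it leaves only the two constants $\alpha,\beta$ of the KP equation. The sufficient condition of Dorizzi et al is therefore also necessary for these solutions, and the second equation of the KP hierarchy solves the Schottky problem by itself. The theorem does not cover solutions built from theta functions of other polarisations, nor rational and soliton solutions.

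\end{document}
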